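\documentclass[a4paper,11pt,reqno]{article}

\usepackage[plain]{fullpage}
\usepackage{amsmath,amssymb,amscd,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
{\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bfseries}}
\makeatother

\newcommand{\Zhat}{\hat{\mathbb{Z}}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sect}{Sec}

\title{A Short Proof of the Chern Class Criteria\\ for Homotopy Rational Points of Brauer-Severi Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

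\begin{document}

\maketitle

\begin{quotation}
\noindent\small{\bf Abstract.}
J.~Schmidt proved that a single Chern class, pulled back along a homotopy rational point of a Brauer-Severi variety, decides whether the variety splits.
In cohomological dimension $\leq 2$, it also decides whether the point is rational.
We give a short proof which computes no higher homotopy group and no Galois action on one.
We also recover his theorem on complements of twisted hyperplane arrangements, now for arbitrary hypersurfaces.
\end{quotation}

\section*{Introduction}

\subsection*{Background.}
Let $k$ be a field of characteristic $0$ with absolute Galois group $\Gamma$.
The profinite \'etale homotopy type of a $k$-variety $X$ lies over the classifying space $B\Gamma$, and a homotopy class of sections is called a \textbf{homotopy rational point} of $X$.
It is \textbf{rational} if it comes from an element of $X(k)$.
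By analogy with the section conjecture, one asks:
\begin{center}
(\dag)~\parbox[t]{13cm}{\textit{Given a homotopy rational point $s$ of $X$, when is $X(k)$ non-empty, and when is $s$ itself rational?}}
\end{center}
For affine open subsets of conics, the first question was settled by Stix (\cite{Sti13} Prop.\ 187).
For Brauer-Severi varieties, both were studied by Schmidt in \cite{Sch15}.

\subsection*{Aim and Results of the paper.}
Our aim is a simpler proof of the three theorems in the introduction of \cite{Sch15}, whose lettering we keep.
Let $X/k$ be a Brauer-Severi variety, $d$ its period and $[\mathcal{L}_X]$ a generator of $\Pic(X)$.
The first theorem is proved in loc.\ cit.\ when $D$ is geometrically a union of hyperplanes.
We do not need this restriction (see Thm.\ \ref{thm:affine}, below):

\bigskip\noindent{\bf Theorem A.} {\it
Suppose that an open subvariety $U\subseteq X$ misses a non-empty hypersurface $D\subset X$ and has a homotopy rational point.
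Then $X$ is split and $U(k)\neq\emptyset$.}

\bigskip
The other two make up the main result, \cite{Sch15} Thm.\ 4.3 (for the full statement, see Thm.\ \ref{thm:main}, below):

\bigskip\noindent{\bf Theorem B.} {\it
For every homotopy rational point $s$ of $X$, the reduction of $s^*\hat{c}_1[\mathcal{L}_X]$ modulo $d$ generates the relative Brauer group $\Br(X/k)$.
Hence $X$ is split exactly when $s^*\hat{c}_1[\mathcal{L}_X]$ lies in $d\cdot H^2(k,\Zhat(1))$.}

\bigskip\noindent{\bf Theorem C.} {\it
If ${\rm cd}(k)\leq 2$, a homotopy rational point $s$ of $X$ is rational exactly when $s^*\hat{c}_1[\mathcal{L}_X]=0$ in $H^2(k,\Zhat(1))$.}

\bigskip
For Theorems A and B, Schmidt analyses Hochschild-Serre spectral sequences (\cite{Sch15} Lem.\ 2.7 and 3.5).
In the complete case, he shows in this way that the Chern class modulo $d$ comes from the base field.
We argue in the opposite direction, where the Kummer sequence suffices:
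The Brauer class of $X$ dies on $X$, so it becomes a Chern class there, and $s^*$ brings it back.

For Theorem C, Schmidt first determines the Galois module $\pi_2(X)$ and constructs a $3$-equivalence from $X$ to a twisted Eilenberg-MacLane space.
This occupies \cite{Sch15} Sect.\ 2, which uses the generalized Riemann Existence Theorem, Friedlander's homotopy sequence, the homotopical triviality of the ${\rm PGL}_{n+1}$-action and the Hurewicz theorem.
He then applies Quick's descent spectral sequence.
Our observation is that none of this geometry is needed.
For formal reasons, \emph{some} class $\theta\in H^2(X,A)$, with coefficients in \emph{some} profinite module $A$, separates homotopy rational points (Prop.\ \ref{prop:separate}).
Whatever $A$ and $\theta$ are, the projective bundle formula expresses $\theta$ through the hyperplane class (Lem.\ \ref{lem:universal}).

The tools themselves are known.
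The Kummer sequence also enters Schmidt's proofs.
The argument of Lem.\ \ref{lem:kummer} is the one Choi uses for geometrically abelian sections orthogonal to $\Pic$ (\cite{Cho26} Sect.\ 5); earlier results relating sections to relative Brauer groups are in \cite{Sti10} and \cite{EW10}.
Prop.\ \ref{prop:separate} is a case of the usual obstruction theory for homotopy fixed points, cf.\ \cite{HS13} Sect.\ 4, \cite{Pal15} and \cite{Sch16} Rem.\ 2.6.
We prove it directly from Postnikov towers of ordinary spaces.
No result of \cite{Sch15} is used.

\subsection*{Notation.}
Throughout, $k$ has characteristic $0$ and $\Gamma$ is its absolute Galois group.
We use the same letter for a $k$-variety $V$ and for its profinite \'etale homotopy type, an object of Quick's model category $\hat{\mathcal{S}}$ of profinite spaces (\cite{Qui08}, \cite{Qui11}).
Structure maps to ${\rm Spec}(k)$ or $B\Gamma$ are denoted by $f$.
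Cohomology and homomorphisms of profinite modules are continuous.
We put $\Br(V)=H^2(V,\mathbb{G}_{\rm m})$ and $\Br(V/k)=\ker(\Br(k)\to\Br(V))$, and we identify $H^2(k,\bmu_m)$ with $\Br(k)[m]$.
The Kummer boundary map $c_{1,m}\colon\Pic(V)\to H^2(V,\bmu_m)$ is the reduction modulo $m$ of the profinite Chern class map $\hat{c}_1\colon\Pic(V)\to H^2(V,\Zhat(1))$.

\section{Homotopy rational points and second cohomology}

Limits, pullbacks, fibres and mapping spaces of (profinite) spaces are meant in the homotopical sense.
For a profinite space $Y$ over $B\Gamma$, let
\[
 \Sect(Y)=\Map_{B\Gamma}(B\Gamma,Y)
\]
be its space of sections.
The set $[B\Gamma,V]_{\hat{\mathcal{S}}\downarrow B\Gamma}$ of homotopy rational points of a variety $V$ is $\pi_0\Sect(V)$.

\begin{rem}\label{rem:foundations}
We use the following foundational facts.
\begin{enumerate}
\item[(a)]
A space is $\pi$-finite if it has finitely many components and its homotopy groups are finite and almost all trivial.
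The $\infty$-category underlying $\hat{\mathcal{S}}$ is that of pro-objects in $\pi$-finite spaces (\cite{BHH17} Sect.\ 7).
So every profinite space is a cofiltered limit of $\pi$-finite spaces, and a pullback square of $\pi$-finite spaces is also one of profinite spaces.
Cofiltered limits may be computed strictly in $\hat{\mathcal{S}}$, since they preserve weak equivalences (\cite{Qui08} Prop.\ 2.14).

\item[(b)]
For a profinite $\Gamma$-module $A$, the Borel construction $K^\Gamma(A,q)=E\Gamma\times_\Gamma K(A,q)$ is an abelian group object over $B\Gamma$ representing cohomology:
\[
 \pi_j\Map_{B\Gamma}(Y,K^\Gamma(A,q))=H^{q-j}(Y,A)\qquad(=0\text{ for }j>q).
\]
For $Y=B\Gamma$, this is the cohomology of continuous cochains of $\Gamma$ (\cite{Qui11} Prop.\ 2.15).
For $Y$ a variety and $A$ finite or $\Zhat(1)$, it is continuous \'etale cohomology (\cite{Qui08} Prop.\ 3.1).
This defines the pullback $s^*$ along a homotopy rational point.
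It is additive, natural in $A$, and satisfies $s^*f^*={\rm id}$.

\item[(c)]
Let $Z$ be an ordinary pointed connected space with Postnikov truncations $P_qZ$, so that $P_1Z=B\pi_1Z$.
For $q\geq2$, there is a pullback square over $B\pi_1Z$
\[
\begin{CD}
 P_qZ @>>> B\pi_1Z\\
 @VVV @VV{0}V\\
 P_{q-1}Z @>>> K^{\pi_1Z}(\pi_qZ,q+1),
\end{CD}
\]
and this diagram is a functor of $Z$ (\cite{DK84}; a strictly functorial model is recalled in \cite{HNP20} Sect.\ 3).
\end{enumerate}
\end{rem}

Theorems A and B rest on the following lemma:

\begin{lem}\label{lem:kummer}
Let $s$ be a homotopy rational point of a $k$-variety $V$.
Then every $\beta\in\Br(V/k)[m]$ is of the form $s^*c_{1,m}[\mathcal{M}]$ for a line bundle $\mathcal{M}$ on $V$.
\end{lem}

\begin{proof}
The class $f^*\beta\in H^2(V,\bmu_m)$ maps to zero in $\Br(V)$.
By the Kummer sequence it equals $c_{1,m}[\mathcal{M}]$ for some $\mathcal{M}$, and then $\beta=s^*f^*\beta=s^*c_{1,m}[\mathcal{M}]$.
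\end{proof}

For Theorem C, we first recall why cohomological dimension also bounds cohomology with profinite coefficients:

\begin{lem}\label{lem:vanishing}
If ${\rm cd}(\Gamma)\leq2$, then $H^q(\Gamma,A)=0$ for all profinite $\Gamma$-modules $A$ and all $q\geq3$.
\end{lem}

\begin{proof}
The continuous cochain complex is $\Hom_\Gamma(F_\bullet,A)$, where $F_j=\Zhat[[\Gamma^{j+1}]]$ is the bar resolution of $\Zhat$ by projective profinite $\Gamma$-modules.
For $N=\ker(F_1\to F_0)$ we get $H^q(\Gamma,A)=\Ext_\Gamma^{q-2}(N,A)$ for $q\geq 3$.
By assumption, $\Ext^1_\Gamma(N,-)$ vanishes on finite modules.
Since projectivity of a profinite module can be tested on surjections of finite modules (\cite{RZ10} Lem.\ 5.4.1), $N$ is projective, and the claim follows.
\end{proof}

\begin{prop}\label{prop:separate}
Assume ${\rm cd}(\Gamma)\leq2$.
Let $Y$ be a connected profinite space over $B\Gamma$ such that $\pi_1(Y)\to\Gamma$ is an isomorphism.
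Then there are a profinite $\Gamma$-module $A$ and a class $\theta\in H^2(Y,A)$ for which the map
\[
 \pi_0\Sect(Y)\longrightarrow H^2(\Gamma,A),\qquad s\longmapsto s^*\theta
\]
is bijective.
\end{prop}

\begin{proof}
Choose a base point and write $Y=\lim_iY_i$ with pointed $\pi$-finite spaces $Y_i$.
As $Y$ is connected, we may replace each $Y_i$ by the component of its base point.
Put
\[
 Y^{(q)}=\lim_iP_qY_i\quad(q\geq1),\qquad A_q=\lim_i\pi_qY_i\quad(q\geq2).
\]
Since $\lim_i\pi_1Y_i=\Gamma$, we have $Y^{(1)}=B\Gamma$, and the $A_q$ are profinite $\Gamma$-modules.
Exchanging limits gives $Y=\lim_qY^{(q)}$.
For $q\geq 2$, the limit over $i$ of the squares in Rem.\ \ref{rem:foundations} (c) is a pullback square over $B\Gamma$:
\begin{equation}\label{eq:square}
\begin{CD}
 Y^{(q)} @>>> B\Gamma\\
 @VVV @VV{0}V\\
 Y^{(q-1)} @>>> K^\Gamma(A_q,q+1).
\end{CD}
\end{equation}

For $q=2$, the lower arrow is a class in $H^3(\Gamma,A_2)$, so it is homotopic over $B\Gamma$ to the zero section by Lem.\ \ref{lem:vanishing}.
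Hence $Y^{(2)}$ is the fibrewise loop space of $K^\Gamma(A_2,3)$, which is $K^\Gamma(A_2,2)$.
Let $A=A_2$ and let $\theta$ be the class of $Y\to Y^{(2)}\simeq K^\Gamma(A,2)$.
Then $s\mapsto s^*\theta$ is the map $\pi_0\Sect(Y)\to\pi_0\Sect(Y^{(2)})$.

For $q\geq3$, applying $\Sect$ to \eqref{eq:square} gives a fibre sequence
\[
 \Sect(Y^{(q)})\longrightarrow\Sect(Y^{(q-1)})\longrightarrow T_q:=\Sect(K^\Gamma(A_q,q+1)).
\]
Both $\pi_0T_q=H^{q+1}(\Gamma,A_q)$ and $\pi_1T_q=H^q(\Gamma,A_q)$ vanish by Lem.\ \ref{lem:vanishing}.
So every fibre of the first arrow is equivalent to the connected space $\Omega T_q$.
This arrow is therefore bijective on $\pi_0$, and surjective on $\pi_1$ at every base point.
By the Milnor sequence (\cite{BK72} Ch.\ IX 3.1), the map $\pi_0\Sect(Y)\to\lim_q\pi_0\Sect(Y^{(q)})$ is onto with fibres of the form $\lim^1_q\pi_1\Sect(Y^{(q)})$.
These are trivial because the transition maps are surjective.
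Thus $\pi_0\Sect(Y)\to\pi_0\Sect(Y^{(2)})$ is bijective.
\end{proof}

\section{Cohomology of Brauer-Severi varieties}

\subsection*{Classical facts.}
A Brauer-Severi variety $X/k$ is a form of some $\mathbb{P}^n$.
It is \textbf{split} if $X\cong\mathbb{P}^n_k$, and its \textbf{period} is the order of its class $[X]\in\Br(k)$.
For $n=0$ all our theorems are trivial, so we assume $n\geq1$.

\begin{rem}\label{rem:classical}
We need the following textbook properties of $X$.
\begin{enumerate}
\item[(a)] The conditions $X(k)\neq\emptyset$, $X\cong\mathbb{P}^n_k$ and $[X]=0$ are equivalent (Ch\^atelet; \cite{GS06} Thm.\ 5.1.3 and Sect.\ 5.2).
\item[(b)] The group $\Br(X/k)$ is generated by $[X]$ (Amitsur; \cite{GS06} Thm.\ 5.4.1, together with the injectivity of $\Br(X)\to\Br(k(X))$, \cite{Mil80} Ch.\ III Ex.\ 2.22).
\item[(c)] The group $\Pic(X)$ is infinite cyclic, since by Hilbert 90 it is a non-zero subgroup of the geometric Picard group $\mathbb{Z}$.
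\item[(d)] The map $\pi_1(X)\to\Gamma$ is an isomorphism, since $X$ is geometrically simply connected.
\end{enumerate}
\end{rem}

\subsection*{The hyperplane class.}
The only cohomology we compute is that of the split variety.
Let $h=\hat{c}_1[\mathcal{O}(1)]\in H^2(\mathbb{P}^n_k,\Zhat(1))$ and fix $x\in\mathbb{P}^n(k)$.
Then $x^*h=0$, because $\Pic(k)=0$.

\begin{lem}\label{lem:universal}
Let $A$ be a profinite $\Gamma$-module and $\theta\in H^2(\mathbb{P}^n_k,A)$.
Then there is a $\Gamma$-homomorphism $\varphi\colon\Zhat(1)\to A$ with
\[
 \theta=f^*x^*\theta+\varphi_*h.
\]
\end{lem}

\begin{proof}
Write $\tilde{H}^q(A)$ for the kernel of $x^*\colon H^q(\mathbb{P}^n_k,A)\to H^q(k,A)$.
Since $\theta-f^*x^*\theta$ lies in $\tilde{H}^2(A)$, it suffices to show that the natural map
\begin{equation}\label{eq:universal}
 \Hom_\Gamma(\Zhat(1),A)\longrightarrow\tilde{H}^2(A),\qquad\varphi\longmapsto\varphi_*h
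\end{equation}
is bijective.
For finite $A$, the projective bundle formula (\cite{SGA5} Exp.\ VII 2.2) reads
\[
 H^q(\mathbb{P}^n_k,A)=\bigoplus_{j=0}^nf^*H^{q-2j}(k,A(-j))\cup h^j.
\]
As $H^0(k,A(-1))=\Hom_\Gamma(\Zhat(1),A)$, it shows that \eqref{eq:universal} is bijective, and also that $\tilde{H}^0(A)=\tilde{H}^1(A)=0$.

In general, write $A=\lim_iA_i$ with finite $\Gamma$-modules $A_i$.
Let $\Phi(A)$ be the fibre over zero of
\[
 x^*\colon\Map_{B\Gamma}(\mathbb{P}^n_k,K^\Gamma(A,2))\longrightarrow\Sect(K^\Gamma(A,2)).
\]
This map is split by $f^*$, so $\pi_j\Phi(A)=\tilde{H}^{2-j}(A)$.
In particular, the spaces $\Phi(A_i)$ are homotopy discrete.
Hence $\Phi(A)=\lim_i\Phi(A_i)$ is just the limit of the sets $\pi_0\Phi(A_i)$, i.e., $\tilde{H}^2(A)=\lim_i\tilde{H}^2(A_i)$.
So \eqref{eq:universal} is a limit of bijections.
\end{proof}

\section{The splitting criterion: complements of hypersurfaces}

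\begin{thm}\label{thm:affine}
Let $X$ be a Brauer-Severi variety over a field $k$ of characteristic $0$, and let $D\subset X$ be a non-empty hypersurface, e.g.\ a twisted hyperplane arrangement.
If an open subvariety $U\subseteq X\smallsetminus D$ has a homotopy rational point $s$, then $X$ is split and $U(k)\neq\emptyset$.
\end{thm}

\begin{proof}
Restriction $\Pic(X)\to\Pic(U)$ is onto, as $X$ is smooth, and it kills the non-zero class of $D$.
By Rem.\ \ref{rem:classical} (c), $\Pic(U)$ is therefore killed by some integer $e\geq1$.

Let $d$ be the period of $X$.
The class $[X]$ lies in $\Br(U/k)[d]$ by Rem.\ \ref{rem:classical} (b), so $[X]=s^*c_{1,d}[\mathcal{M}]$ for a line bundle $\mathcal{M}$ on $U$ by Lem.\ \ref{lem:kummer}.
The $e$-th power map $\bmu_{de}\to\bmu_d$ carries $c_{1,de}$ to $c_{1,d}$, and it induces multiplication by $e$ from $\Br(k)[de]$ to $\Br(k)[d]$.
Hence, in $\Br(k)$,
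\[
 [X]=e\cdot s^*c_{1,de}[\mathcal{M}]=s^*c_{1,de}[\mathcal{M}^{\otimes e}]=0.
\]
So $X\cong\mathbb{P}^n_k$.
The open subset $U$ is non-empty because $s$ exists, and it has a $k$-point because $k$ is infinite.
\end{proof}

\section{The splitting and rationality criteria: complete case}

We can now answer (\dag) for $X$ itself:

\begin{thm}\label{thm:main}
Let $X$ be a Brauer-Severi variety of period $d$ over a field $k$ of characteristic $0$.
Let $[\mathcal{L}_X]$ generate $\Pic(X)$, let $s$ be a homotopy rational point of $X$, and put $c=s^*\hat{c}_1[\mathcal{L}_X]\in H^2(k,\Zhat(1))$.
\begin{enumerate}
\item[\rm(i)] The image $\bar{c}$ of $c$ in $H^2(k,\bmu_d)=\Br(k)[d]$ is a generator of $\Br(X/k)$.
\item[\rm(ii)] The conditions $X(k)\neq\emptyset$, $\ \bar{c}=0\ $ and $\ c\in d\cdot H^2(k,\Zhat(1))$ are equivalent.
\item[\rm(iii)] If ${\rm cd}(k)\leq2$, then $s$ is rational if and only if $c=0$.
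\end{enumerate}
\end{thm}

\begin{proof}
\textbf{(i):}
The group $\Br(X/k)$ is cyclic of order $d$ by Rem.\ \ref{rem:classical} (b).
By Lem.\ \ref{lem:kummer}, it is contained in $s^*c_{1,d}(\Pic(X))=\langle\bar{c}\rangle$.
The latter group has order at most $d$, so the two agree.

\smallskip\noindent
\textbf{(ii):}
If $X(k)\neq\emptyset$, then $d=1$, so $c$ is divisible by $d$.
If $c$ is divisible by $d$, then $\bar{c}=0$.
If $\bar{c}=0$, then $[X]=0$ by (i), so $X(k)\neq\emptyset$.

\smallskip\noindent
\textbf{(iii):}
If $s$ comes from $x\in X(k)$, then $c=\hat{c}_1[x^*\mathcal{L}_X]=0$.
Conversely, let $c=0$.
By (ii) we may take $X=\mathbb{P}^n_k$.
Then $\mathcal{L}_X=\mathcal{O}(\pm1)$, so $s^*h=0$.
By Rem.\ \ref{rem:classical} (d), Prop.\ \ref{prop:separate} provides a class $\theta\in H^2(X,A)$ which separates the homotopy rational points of $X$.
Choose $x\in X(k)$ and write $\theta=f^*x^*\theta+\varphi_*h$ as in Lem.\ \ref{lem:universal}.
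Then
\[
 s^*\theta=x^*\theta+\varphi_*s^*h=x^*\theta,
\]
so $s$ is the homotopy class of $x$.
\end{proof}

\subsection*{Counterexamples.}
The conditions in Thm.\ \ref{thm:main} (ii) can fail.
Schmidt shows this for varieties of $p$-primary period over $p$-adic fields, using sections of genus $1$ curves (\cite{Sch15} Prop.\ 4.6).
Here it is a by-product of the proof:

\begin{cor}\label{cor:existence}
If ${\rm cd}(k)\leq2$, every Brauer-Severi variety over $k$ has a homotopy rational point.
\end{cor}

\begin{proof}
Prop.\ \ref{prop:separate} applies by Rem.\ \ref{rem:classical} (d), and the set $H^2(\Gamma,A)$ is non-empty.
\end{proof}

\begin{rem}
A $p$-adic field has cohomological dimension $2$ and Brauer group $\mathbb{Q}/\mathbb{Z}$, so every period occurs in Cor.\ \ref{cor:existence}.
Thus a homotopy rational point does not force the period to be a power of $p$, contrary to the hope expressed in \cite{Sch15} Rem.\ 4.10.
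This is also what the obstruction theory sketched in \cite{Sch16} Rem.\ 2.6 predicts.
\end{rem}

\end{document}
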